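\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Pointwise Convergence Along Integer Cantor Sets]{A Short Proof of Pointwise Convergence Along Integer Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal C$ be the set of nonnegative integers whose base-$d$ digits lie in a fixed alphabet containing $0$ and at least one other digit. Brokering Pinilla, Iosevich and Krause proved that ergodic averages along $\mathcal C$ converge almost everywhere for all $f\in L^p$, $2\leq p<\infty$, on every $\sigma$-finite measure-preserving system. We give a short, self-contained proof of this theorem, and of the $r$-variational estimate behind it, with the constant $r/(r-2)$ lowered to its square root. No martingales are used. We dominate the increments of the relevant Fourier multipliers by those of an explicit decreasing sequence of positive-definite functions, and then sum by parts.
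\end{abstract}

\maketitle

\section{Introduction}
Fix a base $d\geq3$ and an alphabet $D\subsetneq\{0,1,\dots,d-1\}$ with $0\in D$ and $q:=|D|\geq2$. The associated integer Cantor set is
\[
\mathcal C:=\Big\{\sum_{j=0}^Ja_jd^j:\ J\geq0,\ a_j\in D\Big\}.
\]
Sets of this kind are familiar in number theory, for instance from Maynard's work on primes with a missing digit \cite{Maynard}. In ergodic theory, Burgin, Fragkos, Lacey, Mena and Reguera \cite{B+} proved norm convergence of the averages
\begin{equation}\label{e:avg}
C_N^Tf(x):=\frac1{|\mathcal C_N|}\sum_{n\in\mathcal C_N}f(T^nx),
\qquad \mathcal C_N:=\mathcal C\cap\{1,\dots,N\},
\end{equation}
and asked about pointwise convergence; Kra and Shalom \cite{KS} had raised the same question for IP sets with rational spectrum. The answer for Cantor sets is due to Brokering Pinilla, Iosevich and Krause \cite[Theorem 1.2]{BIK}, who also describe earlier work of Bourgain on the case $q=2$.

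\begin{theorem}\label{t:main0}
Let $T$ be a measure-preserving transformation of a $\sigma$-finite measure space $(X,\mu)$, and let $f\in L^p(X)$ with $2\leq p<\infty$. Then $C_N^Tf$ converges $\mu$-almost everywhere as $N\to\infty$.
\end{theorem}

The purpose of this note is to give a simpler proof, which also yields the quantitative form of the theorem. List the elements of $\mathcal C$ as $0=\Phi(0)<\Phi(1)<\cdots$, and following \cite{BIK} put
\[
A_M^Tf(x):=\frac1M\sum_{j=0}^{M-1}f(T^{\Phi(j)}x),
\qquad
\mathcal G_s:=\{uq^n:\ n\geq0,\ q^s\leq u<q^{s+1}\},
\]
where $s,u,n$ are nonnegative integers. The $r$-variation of a sequence is
\[
\mathcal V^r(z_k:k):=\sup_{k_0<\cdots<k_J}\Big(\sum_{j=1}^J|z_{k_j}-z_{k_{j-1}}|^r\Big)^{1/r},
\]
taken pointwise for sequences of functions. A scalar sequence of finite $r$-variation is Cauchy.

\begin{theorem}\label{t:main}
For $(X,\mu,T)$ as above, $s\geq0$ and $r>2$,
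\[
\big\|\mathcal V^r(A_M^Tf:M\in\mathcal G_s)\big\|_{L^2(X)}
\lesssim_{d,D,s}\Big(\frac r{r-2}\Big)^{1/2}\|f\|_{L^2(X)}.
\]
\end{theorem}

As usual, it is enough to treat the integer shift.

\begin{theorem}\label{t:mainZ}
For $f\in\ell^2(\mathbb Z)$, let $A_Mf(x):=\frac1M\sum_{j=0}^{M-1}f(x-\Phi(j))$. For $s\geq0$ and $r>2$,
\[
\big\|\mathcal V^r(A_Mf:M\in\mathcal G_s)\big\|_{\ell^2}
\lesssim_{d,D,s}\Big(\frac r{r-2}\Big)^{1/2}\|f\|_{\ell^2}.
\]
\end{theorem}

These are \cite[Theorems 1.3 and 1.4]{BIK}, where the factor $r/(r-2)$ appears without the square root. The square root matches what is known for martingales, see \cite[\S2]{ZK}. We also recover the differentiation theorem \cite[Corollary 1.5]{BIK}.

\begin{cor}\label{c:cantor}
Let $\nu$ be the law of $\sum_{j\geq1}\mathsf D_jd^{-j}$, where the $\mathsf D_j$ are independent and uniform on $D$. If $f\in L^2_{\mathrm{loc}}(\mathbb R)$, then $\int f(x-d^{-k}t)\,d\nu(t)\to f(x)$ as $k\to\infty$ for almost every $x$.
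\end{cor}

The proof in \cite{BIK} applies L\'epingle's inequality \cite{LE} to a reverse martingale built from random Fourier multipliers. To bring the averages into that form, it separates even from odd scales, corrects the first-order Taylor term of the multiplier, and controls the remaining errors by square functions. We replace all of these steps by one pointwise inequality. If $\kappa_0,\kappa_1,\dots$ are the multipliers of the averages $A_M$, $M\in\mathcal G_s$, then
\begin{equation}\label{e:idea}
|\kappa_{k+1}-\kappa_k|\lesssim_{d,D,s}\psi_k-\psi_{k+1},
\end{equation}
where the $\psi_k\geq0$ are Fourier transforms of explicit probability measures on $\mathbb Z$. Any inequality of this form gives a variational estimate, by Cauchy--Schwarz and summation by parts.

Several ingredients come from earlier work. The sets $\mathcal G_s$, the factorization \eqref{e:factor} and the bound \eqref{e:gauss} are from \cite{BIK}, and \eqref{e:sum} is a scalar counterpart of the telescoping identity in the proof of \cite[Proposition 4.1]{BIK}. Langowski, Mirek, Wright and Wr\'obel \cite[\S5]{LMWW} use duality and summation by parts to prove maximal, jump and variational inequalities for monotone families of self-adjoint operators. Our proof of Proposition \ref{p:dom} is of the same type, and we claim no novelty for its case $\kappa_k=\psi_k$. Bounding a maximal constant in terms of itself is a classical device, going back to Kolmogorov--Seliverstov and Plessner; see also \cite{Stein}. Finally, \eqref{e:idea} resembles the bounded angular ratio condition for convolution powers \cite{BJR}. What we add is the observation that the Cantor averages, which are neither self-adjoint nor monotone, satisfy \eqref{e:idea}, and that this is enough. Like \cite{BIK}, we do not address $p<2$.

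\medskip

Section \ref{s:prelim} fixes notation and records some elementary facts about the multipliers. Section \ref{s:var} shows that \eqref{e:idea} controls variation, and constructs the majorants. Theorems \ref{t:mainZ}, \ref{t:main} and \ref{t:main0} are proved in Section \ref{s:proof}, and Corollary \ref{c:cantor} in Section \ref{s:euc}. None of the results cited above is used in the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{General Notation}
We write $e(t):=\exp(2\pi it)$, and $\|t\|_{\mathbb T}$ for the distance from $t$ to $\mathbb Z$. The Fourier transform on $\mathbb Z$ is $\widehat f(t):=\sum_xf(x)e(-xt)$, and $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2=\ell^2(\mathbb Z)$. The notation $Y\lesssim Z$ means $Y\leq CZ$, where $C$ depends only on the parameters shown as subscripts.

Call $\psi:\mathbb T\to[0,1]$ \emph{admissible} if $\psi=\widehat w$ for a probability measure $w$ on $\mathbb Z$. Admissibility is preserved by products, by convex combinations, and by the dilations $\psi(t)\mapsto\psi(at)$, $a\in\mathbb Z$. The operator $\Psi f:=w*f$ is a self-adjoint contraction of $\ell^2$, and $|\Psi f|\leq\Psi F$ whenever $|f|\leq F$.

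\subsection{Cantor-Set Notation}
Let $0=\delta_0<\dots<\delta_{q-1}$ be the elements of $D$. In any base, integers are ordered lexicographically by their digits, so
\[
\Phi\Big(\sum_jb_jq^j\Big)=\sum_j\delta_{b_j}d^j\qquad(0\leq b_j<q).
\]
In particular $\Phi(vq^n+j)=d^n\Phi(v)+\Phi(j)$ for $v\geq0$ and $0\leq j<q^n$. The multiplier of $A_M$ is
\[
\sigma_M(t):=\frac1M\sum_{j=0}^{M-1}e(-\Phi(j)t).
\]
With $m(t):=\sigma_q(t)=\frac1q\sum_{a\in D}e(-at)$ and $P_n:=\sigma_{q^n}$, we therefore have
\begin{equation}\label{e:factor}
\sigma_{uq^n}(t)=\sigma_u(d^nt)P_n(t),
\qquad
P_n(t)=\prod_{\ell=0}^{n-1}m(d^\ell t).
\end{equation}

Put
\[
g:=\gcd D,\qquad\rho(t):=\|gt\|_{\mathbb T},\qquad\rho_\ell(t):=\rho(d^\ell t).
\]
For $j<q^{s+1}$, the integer $\Phi(j)$ is a multiple of $g$ smaller than $d^{s+1}$. Hence
\begin{equation}\label{e:lip}
|\sigma_u(t)-1|\leq2\pi d^{s+1}\rho(t)\qquad(1\leq u\leq q^{s+1}).
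\end{equation}
On the other hand, $g$ is an integer combination of elements of $D$, so $\rho(t)\lesssim_D\max_{a\in D}\|at\|_{\mathbb T}$. Keeping only the terms with $b=0$ below, we get
\[
1-|m(t)|^2=\frac2{q^2}\sum_{a,b\in D}\sin^2\big(\pi(a-b)t\big)
\geq\frac8{q^2}\sum_{a\in D}\|at\|_{\mathbb T}^2\gtrsim_D\rho(t)^2.
\]
Thus there is $c=c(D)\in(0,1]$ with
\begin{equation}\label{e:gauss}
|m(t)|\leq\exp\big(-c\rho(t)^2\big).
\end{equation}

\section{Variational Estimates for Dominated Fourier Multipliers}\label{s:var}
The first result of this section is a general comparison principle.

\begin{proposition}\label{p:dom}
Let $K_0,K_1,\dots$ be operators on $\ell^2$ with bounded Fourier multipliers $\kappa_0,\kappa_1,\dots$. Suppose that there are admissible functions $\psi_0,\psi_1,\dots$ and $\Lambda>0$ such that
\begin{equation}\label{e:dom}
|\kappa_{k+1}-\kappa_k|\leq\Lambda(\psi_k-\psi_{k+1})\qquad(k\geq0).
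\end{equation}
Then for every $r>2$,
\[
\|\mathcal V^r(K_kf:k\geq0)\|_{\ell^2}\leq8\Lambda\Big(\frac r{r-2}\Big)^{1/2}\|f\|_{\ell^2}.
\]
\end{proposition}

\begin{proof}
We may take $\Lambda=1$ and, by monotone convergence, restrict to $0\leq k\leq n$. Let $\Psi_k$ be the operator with multiplier $\psi_k$, and let $\mathfrak M\leq n+1$ be the best constant in
\[
\Big\|\max_{0\leq k\leq n}|\Psi_kF|\Big\|_{\ell^2}\leq\mathfrak M\|F\|_{\ell^2}.
\]
For $N\geq1$ define
\[
S_Nf(x):=\max\sum_j|K_{b_j}f(x)-K_{a_j}f(x)|,
\]
the maximum being over all families of at most $N$ disjoint integer intervals $[a_j,b_j)\subseteq[0,n)$. Clearly $S_Nf\in\ell^2$. We claim that
\begin{equation}\label{e:claim}
\|S_Nf\|_{\ell^2}\leq2\sqrt{N\mathfrak M}\,\|f\|_{\ell^2}.
\end{equation}

Write $S:=S_Nf$, and for each $x$ choose a maximizing family of intervals. For $k\in[a_j,b_j)$, let $h_k(x)$ be a complex number of modulus $S(x)$ with the same argument as $K_{b_j}f(x)-K_{a_j}f(x)$. For all other $k\in\mathbb Z$, let $h_k(x):=0$. Then $h_{-1}=h_n=0$, and
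\begin{equation}\label{e:h}
\|S\|_{\ell^2}^2=\sum_{k=0}^{n-1}\langle(K_{k+1}-K_k)f,h_k\rangle,
\qquad|h_k|\leq S,
\qquad\sum_k|h_k-h_{k-1}|\leq2NS.
\end{equation}
The weights $\psi_k-\psi_{k+1}$ are nonnegative and their sum is at most $1$. So Plancherel, \eqref{e:dom} and Cauchy--Schwarz give
\[
\|S\|_{\ell^2}^2\leq\sum_{k=0}^{n-1}\int_{\mathbb T}(\psi_k-\psi_{k+1})|\widehat f|\,|\widehat{h_k}|
\leq\|f\|_{\ell^2}\Big(\sum_{k=0}^{n-1}\langle(\Psi_k-\Psi_{k+1})h_k,h_k\rangle\Big)^{1/2}.
\]
Now sum by parts. Using first that $\Psi_k$ is self-adjoint, and then that it is positivity preserving, together with \eqref{e:h},
\begin{align*}
\sum_{k=0}^{n-1}\langle(\Psi_k-\Psi_{k+1})h_k,h_k\rangle
&=\sum_{k=0}^n\big(\langle\Psi_kh_k,h_k\rangle-\langle\Psi_kh_{k-1},h_{k-1}\rangle\big)\\
&=\operatorname{Re}\sum_{k=0}^n\langle\Psi_k(h_k+h_{k-1}),h_k-h_{k-1}\rangle\\
&\leq\Big\langle2\max_{0\leq k\leq n}\Psi_kS,\ 2NS\Big\rangle
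\leq4N\mathfrak M\|S\|_{\ell^2}^2.
\end{align*}
The last two displays prove \eqref{e:claim}.

The choice $K_k=\Psi_k$ also satisfies \eqref{e:dom}, and for this choice $\max_k|\Psi_kf|\leq|\Psi_0f|+S_1f$. Hence \eqref{e:claim} gives $\mathfrak M\leq1+2\sqrt{\mathfrak M}$, that is, $\sqrt{\mathfrak M}\leq1+\sqrt2$. Returning to the given operators $K_k$, we conclude that
\begin{equation}\label{e:SN}
\|S_Nf\|_{\ell^2}\leq5\sqrt N\,\|f\|_{\ell^2}.
\end{equation}

Finally, fix $x$ and $0\leq k_0<\dots<k_J\leq n$. Arrange the numbers $|K_{k_j}f(x)-K_{k_{j-1}}f(x)|$ as $\Delta_1\geq\Delta_2\geq\cdots$, padding with zeros. Then $N\Delta_N\leq S_Nf(x)$ for every $N$. Since $2/r<1$,
\[
\Big(\sum_{j\geq1}\Delta_j^r\Big)^{2/r}
\leq\Big(\sum_{i\geq0}2^i\Delta_{2^i}^r\Big)^{2/r}
\leq\sum_{i\geq0}2^{2i/r-2i}\big(S_{2^i}f(x)\big)^2.
\]
Take the supremum over $k_0<\dots<k_J$, sum in $x$, and apply \eqref{e:SN}:
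\[
\|\mathcal V^r(K_kf:0\leq k\leq n)\|_{\ell^2}^2
\leq25\sum_{i\geq0}2^{-i(r-2)/r}\|f\|_{\ell^2}^2
\leq\frac{50r}{r-2}\|f\|_{\ell^2}^2.\qedhere
\]
\end{proof}

We turn to the majorants. By \eqref{e:factor} and \eqref{e:lip}, $|P_{n+1}-P_n|\lesssim_d\rho_n|P_n|$, so we want a sequence that stays above a multiple of $|P_n|$ while losing a proportion comparable to $\rho_n$ at the $n$th step. Although \eqref{e:gauss} only guarantees that $|P_n|$ loses a proportion comparable to $\rho_n^2$, this suffices, because small values of $\rho_n$ grow geometrically with $n$.

\begin{lemma}\label{l:maj}
Let $\varepsilon:=c/(8d)$. The functions
\[
\phi_n:=\prod_{\ell=0}^{n-1}(1-\varepsilon\rho_\ell),\qquad n\geq0,
\]
are admissible, and $|P_n|\leq2\phi_n$.
\end{lemma}

\begin{proof}
The Fourier series
\[
1-\varepsilon\|t\|_{\mathbb T}=1-\frac\varepsilon4+\frac\varepsilon{\pi^2}\sum_{y\in2\mathbb Z+1}\frac{e(yt)}{y^2}
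\]
has nonnegative coefficients with sum $1$. So this function is admissible, and hence so is $\phi_n$, which is a product of its dilates.

If $\rho_\ell\leq1/(2d)$, then $\rho_{\ell+1}=d\rho_\ell\geq2\rho_\ell$; otherwise $2\rho_\ell\leq4d\rho_\ell^2$. In both cases $\rho_\ell\leq\rho_{\ell+1}-\rho_\ell+4d\rho_\ell^2$. Summing in $\ell$ and using $\rho_n\leq1/2$, we obtain
\begin{equation}\label{e:sum}
\sum_{\ell<n}\rho_\ell\leq\frac12+4d\sum_{\ell<n}\rho_\ell^2.
\end{equation}
By \eqref{e:factor}, \eqref{e:gauss}, \eqref{e:sum} and the inequality $\exp(-2y)\leq1-y$ for $0\leq y\leq1/2$,
\[
|P_n|\leq\exp\Big(-8d\varepsilon\sum_{\ell<n}\rho_\ell^2\Big)
\leq\exp\Big(\varepsilon-2\varepsilon\sum_{\ell<n}\rho_\ell\Big)\leq2\phi_n.\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proof}
Given $s\geq0$, put $L:=q^{s+1}-q^s$ and list $\mathcal G_s$ as $M_0<M_1<\cdots$, so that
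\[
M_{nL+j}=(q^s+j)q^n\qquad(n\geq0,\ 0\leq j\leq L).
\]
Note that $(n,L)$ and $(n+1,0)$ label the same element.

\begin{proof}[Proof of Theorem \ref{t:mainZ}]
Interpolate linearly between the functions of Lemma \ref{l:maj}:
\[
\psi_{nL+j}:=\Big(1-\frac jL\Big)\phi_n+\frac jL\,\phi_{n+1}\qquad(n\geq0,\ 0\leq j\leq L).
\]
These functions are admissible. Let $k=nL+j$ with $0\leq j<L$, and let $u:=q^s+j$. Then $\psi_k-\psi_{k+1}=\varepsilon\rho_n\phi_n/L$, while \eqref{e:factor}, \eqref{e:lip} and Lemma \ref{l:maj} give
\[
|\sigma_{M_{k+1}}(t)-\sigma_{M_k}(t)|
=|\sigma_{u+1}(d^nt)-\sigma_u(d^nt)|\,|P_n(t)|
\leq8\pi d^{s+1}\rho_n(t)\phi_n(t).
\]
So Proposition \ref{p:dom} applies to $K_k=A_{M_k}$, with $\Lambda=8\pi d^{s+1}L/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
This is Calder\'on's transference argument \cite{C1}, which does not require $T$ to be invertible. Fix $n$, and put $V:=\mathcal V^r(A_{M_k}^Tf:0\leq k\leq n)$ and $H:=\Phi(M_n)$. Given $R\geq1$ and $x\in X$, define $F_x(-y):=f(T^yx)$ for $0\leq y<R+H$, and $F_x:=0$ elsewhere on $\mathbb Z$. Then $A_{M_k}F_x(-y)=A_{M_k}^Tf(T^yx)$ for $0\leq y<R$ and $k\leq n$. With $C$ the constant of Theorem \ref{t:mainZ}, including the factor depending on $r$,
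\[
\sum_{0\leq y<R}V(T^yx)^2\leq C^2\sum_{0\leq y<R+H}|f(T^yx)|^2.
\]
Integrating gives $R\|V\|_{L^2(X)}^2\leq C^2(R+H)\|f\|_{L^2(X)}^2$. Let $R\to\infty$, and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main0}]
First let $0\leq f\in L^2(X)$. By Theorem \ref{t:main}, for almost every $x$ and every $s$, the averages $A_M^Tf(x)$ have a finite limit along $\mathcal G_s$. Since $MA_M^Tf$ is nondecreasing in $M$ and $M_{k+1}\leq(1+q^{-s})M_k$,
\[
(1+q^{-s})^{-1}A_{M_k}^Tf\leq A_M^Tf\leq(1+q^{-s})A_{M_{k+1}}^Tf\qquad(M_k\leq M\leq M_{k+1}).
\]
Therefore
\[
\limsup_{M\to\infty}A_M^Tf(x)\leq(1+q^{-s})^2\liminf_{M\to\infty}A_M^Tf(x)<\infty
\]
for every $s$, and $A_M^Tf(x)$ converges. By linearity, $A_M^Tf$ converges almost everywhere for all $f\in L^2(X)$.

Now let $f\in L^p(X)$ with $2\leq p<\infty$, and let $\eta>0$. The function $f\mathbf 1_{\{|f|>\eta\}}$ lies in $L^2(X)$, and all averages of $f\mathbf 1_{\{|f|\leq\eta\}}$ are bounded by $\eta$. So almost everywhere
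\[
\limsup_{M,M'\to\infty}|A_M^Tf-A_{M'}^Tf|\leq2\eta.
\]
Letting $\eta\to0$ along a sequence shows that $A_M^Tf$ converges almost everywhere. The theorem follows, because $C_N^Tf=\big((M+1)A_{M+1}^Tf-f\big)/M$ with $M=|\mathcal C_N|\to\infty$.
\end{proof}

\section{Euclidean Analogues}\label{s:euc}
The differentiation theorem follows by applying Theorem \ref{t:main} to a translation of the real line.

\begin{proof}[Proof of Corollary \ref{c:cantor}]
Since $\nu$ is supported in $[0,1]$, the statement is local, and we may assume that $f\in L^2(\mathbb R)$. The operators $\mathcal K_kf(x):=\int f(x-d^{-k}t)\,d\nu(t)$ are contractions of $L^2(\mathbb R)$, and $\mathcal K_kf\to f$ in norm by continuity of translation.

Fix $n$, and let $Tx:=x-d^{-n}$ on $\mathbb R$. If $Y=\sum_{j\geq1}\mathsf D_jd^{-j}$ and $0\leq k\leq n$, then $d^{n-k}Y$ is the sum of a uniformly distributed element of $\{\Phi(j):0\leq j<q^{n-k}\}$ and an independent copy of $Y$. Consequently
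\[
\mathcal K_kf=A^T_{q^{n-k}}(\mathcal K_nf)\qquad(0\leq k\leq n).
\]
Powers of $q$ lie in $\mathcal G_0$, and reversing a finite sequence does not change its variation. So Theorem \ref{t:main} yields
\[
\|\mathcal V^r(\mathcal K_kf:0\leq k\leq n)\|_{L^2(\mathbb R)}
\lesssim_{d,D}\Big(\frac r{r-2}\Big)^{1/2}\|f\|_{L^2(\mathbb R)}
\]
uniformly in $n$. Hence $\mathcal K_kf$ converges almost everywhere, necessarily to its norm limit $f$.
\end{proof}

\end{document}
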